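\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sS}{\mathscr S}
\newcommand{\sR}{\mathscr R}
\newcommand{\sP}{\mathscr P}
\newcommand{\sA}{\mathscr A}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Friable congruent numbers]{The density of congruent numbers among friable integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

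\begin{abstract}
Fix $A>(3+\sqrt5)/2$. We prove that, uniformly for $(\log X)^A\le y\le X$, the twist by $n$ of the congruent number curve has $2^\infty$-Selmer corank at most one for $100\%$ of the squarefree $n\le X$ with no prime factor above $y$. By recent converse theorems, $100\%$ of these twists satisfy the full Birch and Swinnerton-Dyer conjecture, and $100\%$ of these $n$ in the classes $5,6,7$ mod $8$ are congruent numbers. The case $y=X$ is the known density one theorem. At the other end of the range, the family can have fewer than $X^{0.62}$ members.
\end{abstract}
\maketitle

\section{Introduction}
For a positive squarefree integer $n$, let $E^{(n)}$ be the elliptic curve $y^2=x^3-n^2x$, and let $r_{2^\infty}(n)$ be the corank of its $2^\infty$-Selmer group. The curve has positive rank exactly when $n$ is a congruent number. Its root number is $+1$ for $n\equiv1,2,3\ (8)$ and $-1$ for $n\equiv5,6,7\ (8)$. In any natural family, one expects the rank to be almost always as small as the root number allows.

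Call an integer \emph{$y$-friable} if it has no prime factor above $y$, and write $\Psi(X,y)$ for the number of $y$-friable integers in $[1,X]$. For these families the expectation reads as follows.

\begin{conj}\label{conj}
As $y\to\infty$ with $X\ge y$, the number of squarefree $y$-friable $n\le X$ with $r_{2^\infty}(n)\ge2$ is a vanishing proportion of all squarefree $y$-friable $n\le X$.
\end{conj}

Taking $y=X$ orders the twists by size. Taking $X$ very large orders them by their largest prime factor, as in Klagsbrun, Mazur and Rubin \cite{KMR}.

The case $y=X$ is now understood. Building on Heath-Brown \cite{HB} and on Tian, Yuan and Zhang \cite{TYZ}, Smith \cite{Smi16} proved the full Birch and Swinnerton-Dyer (BSD) conjecture for at least $41.9\%$ of squarefree $n\equiv1,2,3\ (8)$, and showed that at least $55.9\%$ of squarefree $n\equiv5,6,7\ (8)$ are congruent. He later proved \cite[Theorem 1.2 and Remark 1.3]{Smi22} that
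\begin{equation}\label{eq:smith}
\#\{n\le X: r_{2^\infty}(n)\ge2\}\ll X\exp\big(-c(\log\log\log X)^{1/2}\big).
\end{equation}
Together with the following two results, this raises both percentages to $100\%$.
\begin{itemize}
\item[(C0)] A CM elliptic curve over $\Q$ of $2^\infty$-Selmer corank zero has analytic rank zero (Burungale and Tian \cite{BuT}), and then satisfies full BSD (Burungale and Flach \cite{BF}).
\item[(C1)] An elliptic curve over $\Q$ of $2^\infty$-Selmer corank one has rank and analytic rank one and satisfies full BSD (the preprint \cite{OAI} of OpenAI).
\end{itemize}

The estimate \eqref{eq:smith} says nothing about Conjecture \ref{conj} once $\log X/\log y$ exceeds $(\log\log\log X)^{1/2}$. We prove the conjecture for $y$ as small as a power of $\log X$.

\begin{thm}\label{thm:main}
Fix $A>(3+\sqrt5)/2=2.618\ldots$. Then, as $X\to\infty$,
\[\#\{n\le X: n\text{ squarefree and $y$-friable},\ r_{2^\infty}(n)\ge2\}=o\big(\Psi(X,y)\big),\]
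uniformly for $(\log X)^A\le y\le X$.
\end{thm}

\begin{cor}\label{cor:main}
In the same range, the following statements hold for all but a vanishing proportion of the squarefree $y$-friable $n\le X$ in each class mod $8$.
\begin{itemize}
\item If $n\equiv1,2,3\ (8)$, then $E^{(n)}$ has rank zero and satisfies full BSD.
\item If $n\equiv5,6,7\ (8)$, then $E^{(n)}$ has rank one and satisfies full BSD. In particular, $n$ is a congruent number.
\end{itemize}
Each of the two cases accounts for half of the family in the limit.
\end{cor}

The preprint \cite{OAI} is used only for the second case of the corollary.

For $y=(\log X)^A$ the family has $X^{1-1/A+o(1)}$ members, and the exponent can be any number in $(0.618\ldots,1)$. The number of all $n\le X$ for which $E^{(n)}$ has rank at least two is conjectured to be $X^{3/4+o(1)}$ \cite{CKRS}. So for $A<4$, Theorem \ref{thm:main} would not follow even from the conjecturally best form of \eqref{eq:smith}.

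When $y$ is a power of $\log X$, a typical $n$ has $r\asymp\log X/\log\log X$ prime factors. There are then far more Legendre symbols between these primes than binary digits in $n$. So the symbols cannot be jointly equidistributed, and the random bit model of \cite{Smi16} does not apply. Nor can we expect to move one prime while keeping all its symbols fixed, as is done in \cite{Smi22}.

We instead write the Selmer conditions as a $2$-adic matrix and only ever test boundedly many vectors against it. This costs a factor $e^{O(r)}$. By moving blocks of $\asymp r$ primes at once, we save a factor $(\log X)^{cr}$. A moment argument then passes from counting solutions to deciding whether they exist.

Several ideas come from earlier work. Comparing twists over cubes, with some ``prefix'' directions and two distinguished ones, is Smith's method \cite{Smi22}. Linked indices and the inversion of moments are from Heath-Brown \cite{HB}, and the alternating form of Monsky's matrix is modeled on \cite[Section 3]{Smi16}. Generating a Galois group by inertia elements goes back to Koch \cite{Koch}. Lemma \ref{lem:cyl} is a many-variable relative of the trilinear large sieve of Koymans and Smith \cite{KS}, and its Cauchy--Schwarz step is that of Babai, Nisan and Szegedy \cite{BNS}. Lemma \ref{lem:biased} uses the device, due to Linnik and Elliott, of applying the large sieve to products of many small primes.

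We do not prove Conjecture \ref{conj} for smaller $y$. The constant $(3+\sqrt5)/2$ comes from the character sum bounds in Lemmas \ref{lem:biased} and \ref{lem:bilinear}.

\section{Reduction to $2$-adic linear algebra}
In this section, $n$ is positive, squarefree and $y$-friable, and $\sP$ is its set of odd prime factors. We assume that $\sP$ contains a prime equal to $5$ mod $8$ and a prime equal to $7$ mod $8$.

Let $\Lambda\cong\Z_2^2$ be the Tate module of $E^{(1)}$, with Galois action $\rho$. This action is unramified outside $2\infty$ and is trivial on $M=\Lambda/2\Lambda$. Let $\chi_d$ be the character of $\Q(\sqrt d)$, written with values in $\{0,1\}$. The Tate module of $E^{(n)}$ is $\Lambda$ with the action $\rho_n=(-1)^{\chi_n}\rho$. We write $\ip{\cdot}{\cdot}$ for the determinant pairing on $\Lambda$ and on $M$, and extend it to their powers by summing over coordinates.

\subsection{The matrix mod $2$}
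Identify $M$ with $\F_2^2$ so that the Kummer map of $E^{(n)}$ is $(x,y)\mapsto(x-n,x+n)$. For distinct odd primes $p,q$, let $\lambda_p,\mu_p,A_{pq}\in\F_2$ be the symbols $\leg{-1}{p},\leg{2}{p},\leg{q}{p}$, written additively. Put
\[Y_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Y_2=\begin{pmatrix}1&1\\1&1\end{pmatrix}+v_2(n)\cdot I.\]
These matrices generate the full matrix algebra, so they have no common eigenvector. Their adjoints are $Y_1+I$ and $Y_2$. Define an endomorphism $D$ of $V=M^{\sP}$ by
\[(D\kappa)_p=\sum_{q\ne p}A_{pq}(\kappa_p+\kappa_q)+(\lambda_pY_1+\mu_pY_2)\kappa_p.\]

A class in $H^1(\Q,M)$ unramified outside $2n\infty$ can be written as $(-1)^v2^w\prod_p p^{\kappa_p}$ with $v,w\in M$ and $\kappa\in V$. The points of order two have Kummer images $(-n,n)$, $(2,2n)$ and $(-2n,2)$. So the class agrees at $p\in\sP$ with the image of a $2$-torsion point exactly when
\begin{equation}\label{eq:local}
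(D\kappa)_p+\lambda_pv+\mu_pw=0.
\end{equation}

\begin{defn*}
Let $\sS=\sS(n)$ be the group of $\kappa\in V$ for which some $v,w$ satisfy \eqref{eq:local} at every $p\in\sP$. Write $\lambda\kappa=\sum_p\lambda_p\kappa_p$ and $\mu\kappa=\sum_p\mu_p\kappa_p$, and put
\[B(\kappa,\xi)=\ip{\xi}{D\kappa}+\ip{\lambda\xi}{Y_1\lambda\kappa}+\ip{\mu\xi}{Y_2\mu\kappa}.\]
\end{defn*}

\begin{lem}\label{lem:B}
The form $B$ is alternating. Its radical $\sR$ has even dimension $s(n)$ and is a subgroup of $\sS$ of index at most $16$. The four constant vectors lie in $\sS$. Any nonzero $\xi$ orthogonal to the image of $D$ is a nonconstant element of $\sS$.
\end{lem}
\begin{proof}
Put $Q_i(v)=\ip{v}{Y_iv}$. The polar form of $Q_1$ is $\ip{\cdot}{\cdot}$, and $Q_2$ is additive. Since $A_{pq}+A_{qp}=\lambda_p\lambda_q$,
\[\ip{\kappa}{D\kappa}=\sum_{p<q}\lambda_p\lambda_q\ip{\kappa_p}{\kappa_q}+\sum_p\big(\lambda_pQ_1(\kappa_p)+\mu_pQ_2(\kappa_p)\big)=Q_1(\lambda\kappa)+Q_2(\mu\kappa).\]
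So $B$ is alternating, and $s(n)$ is even because $\dim V$ is. The group $\sS$ is the orthogonal complement under $B$ of $\{\xi:\lambda\xi=\mu\xi=0\}$. This gives the bound on the index. As $B$ is symmetric, it also shows that any $\xi$ orthogonal to the image of $D$ lies in $\sS$. The constants lie in $\sS$ by \eqref{eq:local}.

Suppose a nonzero constant $v$ were orthogonal to the image of $D$. For $\kappa$ supported at $p$, we have $\sum_q(D\kappa)_q=(a+\lambda_pY_1+\mu_pY_2)\kappa_p$ for a scalar $a$. Taking $p\equiv7$ and $p\equiv5\ (8)$ would make $v$ an eigenvector of both $Y_1$ and $Y_2$, which is impossible.
\end{proof}

\subsection{The matrix over $\Z_2$}
Let $G$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified at all primes larger than $y$. Fix a complex conjugation $g_1$, and fix $g_2$ so that $g_1,g_2$ generate $\Gal(\Q(\zeta_8)/\Q)$. For each odd $p\le y$, choose a decomposition group at $p$, a generator $\tau_p$ of its inertia group, and a Frobenius element in it.

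By Kummer theory, $g_1$, $g_2$ and the $\tau_p$ form a basis of the Frattini quotient of $G$. So the free pro-$2$ group $F$ on these symbols surjects onto $G$, by a map we call $\pi$. Choose a lift $\sigma_p\in F$ of each Frobenius element. We call all of these choices at odd primes a \emph{marking}.

A continuous cocycle $x:F\to\Lambda$ for $\rho_n$ may take any values on the generators. It is then given by
\begin{equation}\label{eq:fox}
x(\sigma)=\sum_{\gamma}\int_F\rho_n(g)\,x(\gamma)\,d(\partial_\gamma\sigma)(g).
\end{equation}
Here $\gamma$ runs over the generators, and the Fox derivative $\partial_\gamma\sigma\in\Z_2[[F]]$ is viewed as a measure on $F$. Recall that $\partial_\gamma$ is the cocycle $F\to\Z_2[[F]]$ equal to $1$ on $\gamma$ and $0$ on the other generators. We write $\partial_p$ for $\partial_{\tau_p}$.

Let $C$ be the module of cocycles with $x(\tau_p)=0$ for $p\notin\sP$ and $(1+\rho(g_1))x(g_1)=0$. It is free of rank $2|\sP|+3$. Define
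\[\Theta:C\to\Lambda^{\sP},\qquad(\Theta x)_p=x(\sigma_p)+\tfrac12\big(\rho_n(\sigma_p)-1\big)x(\tau_p),\]
and let $\Theta^*w$ be the functional $x\mapsto\ip{w}{\Theta x}$. A bar denotes reduction mod $2$, and $\kappa(\bar x)=(\bar x(\tau_p))_{p\in\sP}\in V$.

\begin{prop}\label{prop:theta}
\hfill
\begin{enumerate}
\item The map $\kappa$ embeds $\ker\bar\Theta$ in $\sS$. Every nonzero element of $\ker\bar\Theta^*$ is a nonconstant element of $\sS$.
\item If $r_{2^\infty}(n)\ge2$, there are $x\in\ker\Theta$ and $w\in\ker\Theta^*$ such that $\kappa(\bar x)$ and $\bar w$ are linearly independent modulo the constants.
\end{enumerate}
\end{prop}
\begin{proof}
For $p\in\sP$ we have $\rho_n(\tau_p)=-1$. So $(\Theta x)_p=0$ says that $x$ agrees on $\tau_p$ and $\sigma_p$ with $g\mapsto(\rho_n(g)-1)u$ for some $u\in\frac12\Lambda$. The reductions of these cocycles are the Kummer images of the $2$-torsion points.

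A homomorphism $\bar x:F\to M$ factors through $G$. The quantity $(\bar\Theta\bar x)_p$ and the left side of \eqref{eq:local} are linear functions of its restriction to $\Q_p$. They have the same kernel, and they agree on the unramified classes, which are complementary to that kernel. So they are equal. If $\kappa=0$, then \eqref{eq:local} at primes equal to $5$ and $7$ mod $8$ forces $v=w=0$. Moreover, $C/2C$ contains every class with $v=w=0$. Part (1) now follows from Lemma \ref{lem:B}.

The Selmer subspace of $H^1(\Q,\Lambda\otimes\Q)$ has dimension $r_{2^\infty}(n)$. Its classes are trivial at all odd primes, and its cocycles factor through $G$. The coboundaries contribute two more dimensions. After clearing denominators, we find that $\ker\Theta$ has rank at least $4$ if $r_{2^\infty}(n)\ge2$. Comparing ranks, $\ker\Theta^*\ne0$.

Both kernels are saturated. So we may choose $w\in\ker\Theta^*$ with $\bar w\ne0$, and $\bar w$ is nonconstant. The vectors $\kappa(\bar x)$ with $x\in\ker\Theta$ span at least four dimensions. One of them lies outside the three-dimensional span of $\bar w$ and the constants.
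\end{proof}

\begin{defn*}
A \emph{type} is a pair $\mathfrak t=(\bar x,\bar w)\in C/2C\times V$. For $k\ge1$, let $N_k(\mathfrak t)$ be the number of pairs $(x,w)$ mod $2^k$ lifting $\mathfrak t$ with $\Theta x\equiv0$ and $\Theta^*w\equiv0\pmod{2^k}$. If $N_k(\mathfrak t)>0$, take $2$-adic representatives of such a pair and put
\[\epsilon_k(\mathfrak t)=\exp\big(2\pi i\ip{w}{\Theta x}/2^{k+1}\big)\in\{\pm1\}.\]
Otherwise put $\epsilon_k(\mathfrak t)=0$.
\end{defn*}

Changing $x$ or $w$ to another admissible lift changes $\ip{w}{\Theta x}$ by a multiple of $2^{k+1}$. So the sign is well defined, and
\begin{equation}\label{eq:sign}
N_{k+1}(\mathfrak t)>0\quad\Longrightarrow\quad\epsilon_k(\mathfrak t)=1.
\end{equation}
By Proposition \ref{prop:theta}(1), at most $|\sS|^2$ types have $N_1>0$, and $N_k\le|\sS|^{2k}$.

\section{Density one results}
We work along an arbitrary sequence of pairs $(X,y)$ with $X\to\infty$ and $(\log X)^A\le y\le X$. Put $u=\log X/\log y$, define the saddle point $\alpha$ by $\sum_{p\le y}(\log p)/(p^\alpha-1)=\log X$, and put
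\[R=\sum_{p\le y}p^{-\alpha}.\]
Fix $\theta$ with $(\sqrt5-1)/2<\theta<\min(1-1/A,2/3)$. The lower bound says that
\begin{equation}\label{eq:golden}
(1-\theta)/\theta<\theta.
\end{equation}
Fix $\varepsilon_0>0$ with $(1+\varepsilon_0)/(1-\theta)<A(1-\varepsilon_0)$, and put $H=(\log X)^{1+\varepsilon_0}$. Let $z$ be the least number of the form $2^{-\nu}y$ with $z^{1-\theta}\ge H$. For large $X$ we have $z\le y^{1-\varepsilon_0}$.

\begin{defn*}
Divide $(z,y]$ into dyadic ranges $(T,2T]$. Divide each range into $\lceil R\log R\rceil$ equal intervals, and sort the primes of each interval by their class mod $8$. A resulting set of primes is a \emph{pool} if it has at least $T/H$ elements.

Write a squarefree $y$-friable integer as $n=c\,p_1\cdots p_r$, where $p_1,\dots,p_r$ are those prime factors that lie in a pool containing no other prime factor of $n$. Let $P_i\subset(T_i,2T_i]$ be the pool of $p_i$, numbered so that $T_1\le\dots\le T_r$. The \emph{box} of $n$ is the set $cP_1\cdots P_r$. The boxes partition the squarefree $y$-friable integers.

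Given $\eta>0$, a box is \emph{good} if it lies in $[1,X]$, if $\omega(c)\le\eta R$ and $|r-R|\le\eta R$, and if at least $R/5$ of its pools lie in each odd class mod $8$.
\end{defn*}

\begin{prop}\label{prop:boxes}
We have $R\to\infty$. For $a\in\{1,2,3,5,6,7\}$, the number of squarefree $y$-friable $n\le X$ with $n\equiv a\ (8)$ is $\gg\Psi(X,y)$, and the counts for $a$ and $a+4$ are asymptotic. If $\eta\to0$ slowly enough, all but $o(\Psi(X,y))$ of these $n$ lie in good boxes.
\end{prop}

We fix such an $\eta$. From now on, $\PP$ and $\EE$ refer to a uniformly random $n$ in the union of the good boxes, and $\PP_{\rm box}$ and $\EE_{\rm box}$ refer to a single good box. Within a box we identify the sets $\sP$, and hence the modules $V$ and $C$, by matching primes from the same pool. The symbols $\lambda_p$ and $\mu_p$ are then constant on the box.

\begin{defn*}
View $\kappa\in V^m$ as a coloring of $\sP$ by $M^m$. Call it \emph{typical} if every color occurs at least $4^{-m-1}r$ times among the $p_i$ with $i\le r/2$, and at least that often among those with $i>r/2$. A type $(\bar x,\bar w)$ is typical if $(\kappa(\bar x),\bar w)\in V^2$ is. Let $Z_k(n)$ be the number of typical types with $N_k>0$.
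\end{defn*}

\begin{prop}\label{prop:first}
\hfill
\begin{enumerate}
\item For each $m\ge1$, we have $\EE|\sS|^m=O_m(1)$.
\item For each $m\ge1$, we have $\PP(s(n)=m+3)\le2^{-m(m-1)/2}+o(1)$.
\item With probability $1-o(1)$, every pair in $\sS^2$ that is linearly independent modulo the constants is typical.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:higher}
Fix $k_0$. One can choose a marking for each good box so that $\EE Z_{k+1}\le\frac12\EE Z_k+o(1)$ for $1\le k\le k_0$.
\end{prop}

These propositions give the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
By Propositions \ref{prop:theta}(2) and \ref{prop:first}(3), outside an event of probability $o(1)$, the inequality $r_{2^\infty}(n)\ge2$ forces $Z_k(n)\ge1$ for every $k$. Hence
\[\PP(r_{2^\infty}(n)\ge2)\le\EE Z_{k_0+1}+o(1)\le2^{-k_0}\EE|\sS|^2+o(1).\]
Since $\EE|\sS|^2$ is bounded and $k_0$ is arbitrary, the theorem follows from Proposition \ref{prop:boxes}.

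By Monsky's parity theorem \cite{Mon}, the root number of $E^{(n)}$ is $(-1)^{r_{2^\infty}(n)}$. The corollary now follows from (C0), (C1) and the counts in Proposition \ref{prop:boxes}.
\end{proof}

It remains to prove the three propositions. We do so in order.

\subsection{Friable integers and Proposition \ref{prop:boxes}}
We use the following standard estimates, valid in our range:
\begin{gather}
y^{1-\alpha}\asymp u\log2u,\qquad\Psi(X,y)\asymp\frac{X^\alpha e^R}{\sqrt u\,\log y},\label{eq:HT}\\
\Psi(X/d,y)\ll d^{-\alpha}\Psi(X,y)\quad\text{for all }d\ge1,\label{eq:BT}\\
\Psi(X/d,y)\sim d^{-\alpha}\Psi(X,y)\quad\text{for fixed real }d\ge1.\label{eq:ratio}
\end{gather}
The estimates \eqref{eq:HT} and \eqref{eq:ratio} are due to Hildebrand and Tenenbaum \cite{HT}, and reduce to the theorems of Mertens and Dickman when $u$ is bounded. For \eqref{eq:BT}, see de la Bret\`eche and Tenenbaum \cite[Th\'eor\`eme 2.4]{BT}.

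From \eqref{eq:HT} we get $1-1/A-o(1)\le\alpha\le1+O(1/\log y)$, so $\alpha>\theta$ for large $X$. The definition of $\alpha$ gives $R\gg u$. Also
\[\log\log y\ll R\ll y^{1-\alpha}\log\log y.\]
It follows that $R\gg\log\log X$ and $R\log R\cdot\log y=o(H)$. Furthermore,
\begin{equation}\label{eq:small}
\sum_{p\le z}p^{-\alpha}\ll(u\log2u)^{1-\varepsilon_0}\log\log z=o(R).
\end{equation}

\begin{lem}\label{lem:mult}
Let $f$ be multiplicative and supported on squarefree $y$-friable integers, with $0\le f(p)\le2$. For $x\ge1$,
\[\sum_{n\le x}f(n)\ll\frac{y^{1-\alpha}x^\alpha}{\log2x}\exp\Big(\sum_{p\le y}f(p)p^{-\alpha}\Big).\]
For $x=X$, this is $\ll R\,\Psi(X,y)\exp\big(\sum_{p\le y}(f(p)-1)p^{-\alpha}\big)$.
\end{lem}
\begin{proof}
Write $\log2x=\log n+\log(2x/n)$. By Chebyshev's bound,
\[\sum_{n\le x}f(n)\log n\ll\sum_{m\le x}f(m)\min(y,x/m).\]
Both $\min(y,x/m)$ and $\log(2x/m)$ are $\ll y^{1-\alpha}(x/m)^\alpha$. Summing over $m$ gives the first claim, and \eqref{eq:HT} gives the second.
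\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boxes}]
The odd friable integers are equidistributed among the odd classes mod $8$ as $y\to\infty$ \cite[Theorem 1]{Har}. Apply M\"obius inversion, using \eqref{eq:ratio} for each term and \eqref{eq:BT} for the tail. The count in each odd class is then asymptotic to
\[\tfrac14(1-2^{-\alpha})\prod_{p>2}(1-p^{-2\alpha})\,\Psi(X,y),\]
and the counts for $a=2,6$ are asymptotic to $2^{1-\alpha}$ times this.

Each dyadic range has $O(TR\log R/H)=o(T/\log T)$ primes outside pools. With \eqref{eq:small}, this shows that the primes outside pools contribute $o(R)$ to $R$. So the pools in each odd class mod $8$ contribute $(\frac14+o(1))R$. Apply Lemma \ref{lem:mult} with $f(p)=1\pm\delta$ on those pools and $f(p)=1$ elsewhere, for small fixed $\delta$. It shows that almost every $n$ has $(\frac14+o(1))R$ prime factors in them.

By the Brun--Titchmarsh inequality, a single pool contributes $O(1/\log R)$ to $R$. By \eqref{eq:BT}, the mean number of pairs of prime factors of $n$ sharing a pool is therefore $O(R/\log R)$, and the mean number of prime factors outside pools is $o(R)$. So $\omega(c)=o(R)$ for almost all $n$.

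Finally, when $r\le2R$, the elements of a box differ by a factor $1+O(1/\log R)$. By \eqref{eq:ratio}, only $o(\Psi(X,y))$ integers $n\le X$ lie in such boxes that are not contained in $[1,X]$.
\end{proof}

We also need to know that a divisor of $n$ is rarely a square modulo most prime factors of $n$. Call a squarefree integer $d$, of either sign, \emph{biased} if
\[\sum_{z<p\le y}\leg dp p^{-\alpha}\ge R/3.\]
Let $\mathfrak b(n)$ be the number of biased divisors of $2n$. Note that $1$ is biased.

\begin{lem}\label{lem:biased}
For each $m$, we have $\EE\,\mathfrak b(n)^m=1+o(1)$.
\end{lem}
\begin{proof}
Take $T\ge z$, $1\le W\le X$ and real coefficients $|a_p|\le1$. Let $J$ be the number of odd squarefree $e\in[1,W]$ with
\[\Big|\sum_{T<p\le2T}a_p\leg ep\Big|\ge\frac{T}{10\log T}.\]
We claim that
\begin{equation}\label{eq:J}
J\ll W^{(1-\theta)/\theta}(\log2W)(\log T)^2.
\end{equation}
Let $j$ be the least positive integer with $T^{\theta j}\ge W$. The $j$th power of the sum has the form $\sum_ha'_h\leg eh$, over odd $h\le(2T)^j$, with $\sum|a'_h|^2\le j^jT^j$. Sum its absolute value over our $J$ integers $e$, apply Cauchy--Schwarz in $h$, and use P\'olya--Vinogradov off the diagonal. With $\Xi=200j(\log T)^2$, this gives
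\[J\ll\Xi^j+J\,\Xi^jT^{-j}W\log2W.\]
Since $j\le\log X\le T^{(1-\theta)/(1+\varepsilon_0)}$, we have $\Xi\le T^{1-\theta-c_0}$ for a fixed $c_0>0$. So the last term is $o(J)$, and $J\ll\Xi\,T^{(1-\theta)(j-1)}$. This proves \eqref{eq:J}.

A biased $d$ satisfies $\sum_{T<p\le2T}\leg dp(T/p)^\alpha\ge T/(10\log T)$ on some dyadic range. Fix $\varepsilon>0$. If $d\ne1$, the Siegel--Walfisz theorem forces $\log T\le|d|^\varepsilon$ for large $X$. In particular, the least $|d|$ with $d\ne1$ biased tends to infinity.

Now count tuples $(d_1,\dots,d_m)$ of biased integers whose odd parts have least common multiple in $(W/2,W]$. Write $d_i=d_i'e_i$, where $e_i$ is the product of the odd primes of $d_i$ that divide no earlier entry. Localize each $e_i$ dyadically, at a total cost $O(W^\varepsilon)$. Given the earlier entries, there are $O(W^\varepsilon)$ choices of $d'_i$ and, if $d_i\ne1$, $O(W^\varepsilon)$ choices of $T$. We then count $e_i$ by \eqref{eq:J}, with $a_p=\leg{d_i'}{p}(T/p)^\alpha$. As $\prod e_i\le W$, there are $\ll W^{(1-\theta)/\theta+O_m(\varepsilon)}$ tuples.

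By \eqref{eq:BT}, a given tuple divides $2n$ with probability $O(W^{-\theta})$. By \eqref{eq:golden}, the sum over dyadic $W$ converges for small $\varepsilon$. Apart from the tuple $(1,\dots,1)$, only a vanishing tail of this sum occurs.
\end{proof}

\begin{lem}\label{lem:A0}
Let $\sA_0$ be the event that $2n$ has a squarefree divisor $d$ that is not biased, has at most $R/100$ odd prime factors, and has $\leg dp=-1$ for at most $R/100$ primes $p\in\sP$. Then $\PP(\sA_0)\ll e^{-R/20}$.
\end{lem}
\begin{proof}
The primes $p>z$ dividing $d$ contribute at most $z^{-\alpha}\log X=o(1)$ to $R$. So, by \eqref{eq:small}, the odd primes with $\leg dp=-1$ contribute at least $R/4$. Put $f_d(p)=1/10$ at these primes and $f_d(p)=1$ at the other primes up to $y$. If $e$ denotes the odd part of $|d|$, the number of $n$ in question is at most
\[10^{R/50}\sum_d10^{-\omega(e)}\sum_{n'\le X/e}f_d(n').\]
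Apply Lemma \ref{lem:mult} to the inner sum, and then to each dyadic range $W\le e<2W$. We obtain
\[\ll10^{R/50}e^{0.775R}e^{0.1R}\,y^{2-2\alpha}X^\alpha\sum_W\frac1{\log(2W)\log(2X/W)}.\]
The last sum is $O(\log\log X/\log X)$. By \eqref{eq:HT}, the total is $\ll R^{O(1)}e^{-0.07R}\Psi(X,y)$.
\end{proof}

\subsection{A bilinear estimate}
Fix a good box. Call a quantity \emph{negligible} if it is $O(z^{-c_1r})$, where $c_1>0$ and the implied constant depend only on fixed parameters and not on the box. Since $z\ge\log X$ and $r\to\infty$, a negligible quantity remains so after multiplication by $e^{O(r)}(\log X)^{O(1)}$.

For a number field $K$ and a character $\psi$ of order at most two of its absolute Galois group, with conductor $\mathfrak f_\psi$, put
\[b_i(\psi)=\frac1{[K:\Q]\,|P_i|}\sum_{\mathrm N\mathfrak l\in P_i}\psi(\mathfrak l).\]
The sum is over prime ideals of $K$, so $|b_i(\psi)|\le1$.

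\begin{lem}\label{lem:bilinear}
There is $\varepsilon=\varepsilon(\theta)>0$ with the following property. Fix $\delta>0$ and $h\ge1$. Let $Q,L\subseteq\{1,\dots,r\}$ be disjoint, with $|Q|=t\ge\delta r$ and $|L|\ge4t$, and suppose $T_i\le T\le T_j$ for $i\in Q$ and $j\in L$. Let $K$ have degree $h$. Suppose that to some of the pairs $\mathbf q,\mathbf q'\in\prod_{i\in Q}P_i$ we attach a character $\psi$ as above, in such a way that $\psi$ determines $\prod_iq_iq_i'$ modulo squares and
\[|\mathrm{disc}\,K|\cdot\mathrm N\mathfrak f_\psi\le T^{\varepsilon t}\prod_{i\in Q}q_iq_i'.\]
Then the mean of $\prod_{i\in L}|b_i(\psi)|$ over all pairs is negligible, where pairs with no character count as zero.
\end{lem}
\begin{proof}
By \eqref{eq:golden}, we may fix $\gamma$ with $2/\theta<\gamma<2\theta/(1-\theta)$. Then $\gamma<4$, and we may shrink $L$ to have $j=\lceil\gamma t\rceil$ elements. Put
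\[Y=\prod_{i\in L}2T_i,\qquad\Pi=\prod_{i\in L}|P_i|,\qquad W=T^{\varepsilon t}(2T)^{2t}.\]
We have $\prod_{i\in L}b_i(\psi)=\Pi^{-1}\sum_{\mathrm N\mathfrak n\le Y}a_{\mathfrak n}\psi(\mathfrak n)$, with $\sum a_{\mathfrak n}^2\le\Pi$. Let $\pi_\psi$ be the proportion of pairs giving $\psi$. By Cauchy--Schwarz in $\mathfrak n$, the square of our mean is
\[\ll\Pi^{-1}\sum_{\psi,\psi'}\pi_\psi\pi_{\psi'}\Big|\sum_{\mathfrak n}\psi(\mathfrak n)\psi'(\mathfrak n)e^{-\mathrm N\mathfrak n/Y}\Big|.\]

For $\psi=\psi'$, the inner sum is $O(Y(\log Y)^h)$. The product of four random elements of $P_i$ is a square with probability at most $3|P_i|^{-2}\le3z^{-2\theta}$, so $\sum\pi_\psi^2\le3^tz^{-2\theta t}$. Also $Y/\Pi\le(2H)^j$. These terms therefore contribute
\[\ll e^{O(r)}(\log X)^h\,z^{(1-\theta)j-2\theta t},\]
which is negligible.

For $\psi\ne\psi'$, the Hecke $L$-function of $\psi\psi'$ is entire. Use Mellin inversion and move to the line $\Re s=\varepsilon$. The convexity bound, with a factor $O(W^{2\varepsilon})$ for the omitted Euler factors, bounds the inner sum by $O_{h,\varepsilon}(Y^\varepsilon W^{1+2\varepsilon})$. Since $|P_i|\ge T_i^\theta$, these terms contribute
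\[\ll e^{O(r)}\,T^{(2+\varepsilon)(1+2\varepsilon)t-(\theta-\varepsilon)j}.\]
This is negligible when $\varepsilon$ is small, because $\gamma\theta>2$.
\end{proof}

\subsection{The moments in Proposition \ref{prop:first}}
Fix $m$ and a small $\delta>0$. We write $\delta'$ for various quantities that tend to zero with $\delta$ when $m$ is fixed. The map $D$ and the matrices $Y_i$ act diagonally on $m$-tuples, and $B$ is summed over the $m$ components.

Let $\kappa\in V^m$. Call a color \emph{common} if it occurs at least $\delta r$ times. Let $N\subseteq M^m$ be the affine span of the common colors, and let $N_0$ be the parallel linear subspace. Say that $\xi\in V^m$ is \emph{linked} to $\kappa$ if there are common colors $v,v'$ and elements $w,w'\in M^m$ with $\ip{w+w'}{v+v'}=1$, such that $(v,w)$ and $(v',w')$ each occur at least $4^{-m}\delta r$ times as $(\kappa_p,\xi_p)$.

\begin{lem}\label{lem:linked}
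\hfill
\begin{enumerate}
\item Suppose $\xi$ is linked to $\kappa$. Let $I$ be a product of functions bounded by $1$, each depending on at most one prime of common color. Then $\EE_{\rm box}\big[I\cdot(-1)^{\ip{\xi}{D\kappa}}\big]$ is negligible.
\item At most $e^{\delta'r}|V|^m|N|^{-r}$ vectors $\xi$ are not linked to $\kappa$.
\item If every color is common, each $\xi$ not linked to $\kappa$ has the form $S\kappa+\xi'$. Here $S\in\mathrm{End}(M^m)$ satisfies $\ip{Sv}{v}=0$ for all $v$, and $\xi'$ differs from a constant in at most $2\cdot4^m\delta r$ places.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), discard the $o(r)$ primes dividing $c$ from the two classes in the definition. By comparing medians, we find a set of indices $Q$ in one class and a set $L$ in the other as in Lemma \ref{lem:bilinear}, with $|Q|\gg r$. Fix all the other primes.

Let $q$ and $\ell$ be the products of the primes indexed by $Q$ and $L$. By quadratic reciprocity, the function being averaged is $\leg q\ell$ times a function of $q$ and a function of $\ell$, both bounded by $1$. By Cauchy--Schwarz in $\ell$, the square of its mean is at most the mean over $q,q'$ of $\prod_{i\in L}|b_i(\psi)|$, where $\psi$ is the character of $\Q(\sqrt{qq'})$. Lemma \ref{lem:bilinear} with $K=\Q$ applies.

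For (2), suppose $\xi$ is not linked to $\kappa$. Call $(v,w)$ frequent if $v$ is common and $(v,w)$ occurs at least $4^{-m}\delta r$ times. All but $2\cdot4^m\delta r$ primes carry a frequent pair. For each common $v$, choose $w(v)$ with $(v,w(v))$ frequent. Every frequent $(v,w)$ satisfies $\ip{w+w(v')}{v+v'}=0$ for all common $v'$. The vectors $v+v'$ span $N_0$, so $w\in w(v)+N_0^\perp$. This gives the count.

In the situation of (3), $N_0^\perp=0$. Put $Sv=w(v)+w(0)$. The same relations give $\ip{Sv}{v}=0$ and $\ip{Sv}{v'}=\ip{Sv'}{v}$. The last expression is linear in $v$, so $S$ is linear.
\end{proof}

Call an element of $V$ \emph{nearly constant} if it differs from a constant in at most $R/100$ places. Call an $m$-tuple \emph{spread} if no nontrivial linear combination of its entries is nearly constant. Let $\sA_m$ be the event that $\sS^m$ contains a tuple that is spread but not typical.

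\begin{lem}\label{lem:crude}
For each $m\ge1$, we have $\EE|\sS|^m\le e^{o(R)}$ and $\PP(\sA_m)\ll e^{-c_mR}$ for some $c_m>0$.
\end{lem}
\begin{proof}
Fix a good box and $v,w\in M^m$. We count the $\kappa\in V^m$ satisfying \eqref{eq:local} at every $p$. Let $I_\kappa$ be the indicator that \eqref{eq:local} holds modulo $N_0$ at every prime of common color. Modulo $N_0$, the equation at such a prime involves no other prime of common color. So $I_\kappa$ is allowed in Lemma \ref{lem:linked}(1).

Detect \eqref{eq:local} by averaging a character over $\xi\in V^m$, and multiply by $I_\kappa$. Parts (1) and (2) of that lemma give
\[\PP_{\rm box}(\kappa\text{ satisfies \eqref{eq:local}})\le e^{\delta'r}|N|^{-r}\,\EE_{\rm box}I_\kappa+\text{negligible}.\]
There are at most $e^{\delta'r}|N|^r$ tuples $\kappa$ with a given $N$. As $\delta$ is arbitrary, the first claim follows. For the second there are three cases.

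If $N=M^m$, only a proportion $e^{-c'_mr}$ of all colorings fail to be typical, by Hoeffding's inequality.

Suppose $N_0$ is not stable under $Y_1$. Fix $n$, and fix the positions and values of the colors that are not common. At each prime $p\equiv7\ (8)$ of common color, the condition $I_\kappa=1$ prescribes $Y_1\kappa_p$ modulo $N_0$. This confines $\kappa_p$ to at most half of $N$. So $\sum_\kappa I_\kappa\le e^{\delta'r}|N|^r2^{-R/5}$, the sum being over tuples with this $N$. The same holds if $N_0$ is not stable under $Y_2$, using $p\equiv5\ (8)$.

In the remaining case, $N_0$ is a proper subspace stable under the full matrix algebra. Then $N_0=M\otimes U$ for a proper subspace $U$ of $\F_2^m$. A nonzero functional killing $U$ gives a combination of the entries of $\kappa$ that is constant outside $4^m\delta r$ places. For small $\delta$, such a tuple is not spread.

Taking $\delta$ small enough proves the second claim.
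\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
By Cauchy--Schwarz and Lemmas \ref{lem:A0} and \ref{lem:crude}, the events $\sA_0$ and $\sA_m$ contribute $o(1)$ to every moment of $|\sS|$.

Let $\nu(n)\ge4$ be the number of nearly constant elements of $\sS$. After subtracting a constant, such an element is supported on at most $R/100$ primes. The corresponding class $(-1)^v2^w\prod p^{\kappa_p}$ is a pair of divisors of $2n$. By \eqref{eq:local}, both are squares modulo every $p\in\sP$ outside the support. Outside $\sA_0$ both are therefore biased, so $\nu\le4\mathfrak b^2$. By Lemma \ref{lem:biased},
\begin{equation}\label{eq:nu}
\EE\,\nu^m=4^m+o(1).
\end{equation}
In particular $\nu=4$ with probability $1-o(1)$. In that case every pair that is independent modulo the constants is spread, so (3) follows from the bound for $\PP(\sA_2)$.

Let $U_m$ be the number of typical tuples in $\sR^m$, so that
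\[U_m=|V|^{-m}\sum_{\kappa\text{ typical}}\ \sum_{\xi\in V^m}(-1)^{B(\kappa,\xi)}.\]
Take $\delta$ small in terms of $m$. For typical $\kappa$, every color is then common, and the vectors $S\kappa+\xi'$ described in Lemma \ref{lem:linked}(3) are distinct for distinct pairs $(S,\xi')$. All other $\xi$ are linked to $\kappa$. Since $B(\kappa,\xi)-\ip{\xi}{D\kappa}$ is constant on a box, their contribution to $\EE U_m$ is $o(1)$.

There are at most $e^{\delta'r}$ pairs $(S,\xi')$, and an exponentially small proportion of the $\kappa$ are not typical. So we may extend the sum to all $\kappa$:
\[\EE U_m=\EE\sum_{S,\xi'}|V|^{-m}\sum_{\kappa\in V^m}(-1)^{B(\kappa,S\kappa)+B(\kappa,\xi')}+o(1).\]

Put $Y_{(p)}=\lambda_pY_1+\mu_pY_2$. By quadratic reciprocity, and apart from a function of $\lambda\kappa$ and $\mu\kappa$, the quadratic form $B(\kappa,S\kappa)$ equals
\[\sum_{p<q}\lambda_p\lambda_q\ip{S\kappa_p}{\kappa_q}+\sum_p\ip{S\kappa_p}{Y_{(p)}\kappa_p}.\]
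The adjoint of $Y_{(p)}$ is $Y_{(p)}+\lambda_pI$. So, up to a form of rank $O_m(1)$, the polar form is
\[\sum_p\ip{(SY_{(p)}+Y_{(p)}S)\kappa_p}{\kappa'_p}.\]

If $S$ fails to commute with $Y_1$ or with $Y_2$, this has rank at least $R/5$. The normalized sum over $\kappa$ is then $O_m(2^{-R/10})$, and these terms total $o(1)$.

Otherwise $S$ acts through an $m\times m$ matrix over $\F_2$, which is symmetric because $\ip{Sv}{v}=0$. Then $B(\kappa,S\kappa)=0$, as $B$ is alternating, and the normalized sum is the indicator of $\xi'\in\sR^m$. The entries of $\xi'$ are nearly constant. By \eqref{eq:nu}, we conclude that
\begin{equation}\label{eq:U}
\EE U_m\le2^{m(m+1)/2}4^m+o(1).
\end{equation}

Choosing entries one at a time shows that $\sR^m$ has at least $(|\sR|-2^{m-1}\nu)^m$ spread tuples, if the bracket is positive. Outside $\sA_m$ they are all typical, so $|\sR|\le2^{m-1}\nu+U_m^{1/m}$. With \eqref{eq:nu}, \eqref{eq:U} and $|\sS|\le16|\sR|$, this gives (1). If in addition $\nu=4$ and $s(n)=m+3$, then $U_m\ge2^{m(m+2)}$. Markov's inequality and \eqref{eq:U} give (2).
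\end{proof}

\subsection{The higher levels and Proposition \ref{prop:higher}}
Fix a good box and $k\ge1$, and put $t=\lfloor r/1000\rfloor$. A \emph{block system} consists of $k+2$ disjoint sets of indices:
\begin{itemize}
\item sets $I_1,\dots,I_k$ of size $\lfloor\varepsilon_kt\rfloor$ and a set $Q$ of size $t$, all in $[1,r/2]$;
\item a set $L$ of size $8t$ in $(r/2,r]$.
\end{itemize}
Here $\varepsilon_k>0$ is small in terms of $k$ and $\theta$. For $n$ in the box, put $d_a=\prod_{i\in I_a}p_i$ and
\[\Phi(n)=\sum_{i\in Q}\sum_{j\in L}\int_F\prod_{a=1}^k\chi_{d_a}(g)\;d(\partial_{p_i}\sigma_{p_j})(g)\mod2.\]
Call a function on the box \emph{cylindrical} if it is a product of functions bounded by $1$, each of which is independent of all the primes in at least one block.

\begin{lem}\label{lem:cyl}
There is a marking such that $\EE_{\rm box}\big[I\cdot(-1)^\Phi\big]$ is negligible for every $k\le k_0$, every block system and every cylindrical $I$.
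\end{lem}
\begin{proof}
Fix the primes outside the blocks and apply Cauchy--Schwarz once for each block. This removes $I$ and duplicates the variables. The $2^{k+2}$th power of the absolute value of our mean is at most
\begin{equation}\label{eq:boxnorm}
\mathop{\EE}_{\mathbf d,\mathbf d',\mathbf q,\mathbf q'}\ \prod_{j\in L}\Big(\frac1{|P_j|}\sum_{\ell\in P_j}f(\sigma_\ell)\Big)^2,
\end{equation}
where
\[f(\sigma)=(-1)^{\int\prod_a\chi_{d_ad_a'}\,d(\partial\sigma)},\qquad\partial=\sum_{i\in Q}(\partial_{q_i}+\partial_{q_i'}).\]
There are $e^{O(r)}$ block systems. So it suffices to show that \eqref{eq:boxnorm} has negligible expectation for a random marking.

To choose one, first conjugate the inertia generator and Frobenius element at each $p$ by a Haar random element of $G$, independently for different $p$. This determines $\pi$. Then choose the lifts $\sigma_p$ independently and uniformly in their fibers.

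The terms with $\mathbf q=\mathbf q'$, or with $d_a=d'_a$ for some $a$, form a negligible proportion. Consider any other term. The field $K=\Q(\sqrt{d_1d_1'},\dots,\sqrt{d_kd_k'})$ has degree $2^k$. Let $g_0\in\Gal(K/\Q)$ negate each of these square roots. The exponent in $f(\sigma)$ is the coefficient of $g_0$ in the image of $\partial\sigma$ in $\F_2[\Gal(K/\Q)]$.

Let $F'$ and $G'$ be the quotients of $F$ and $G$ obtained by killing $\tau_p$ for every $p$ not occurring in $\mathbf d,\mathbf d',\mathbf q,\mathbf q'$. Let $\pi':F'\to G'$ be the induced map, and let $F_K$ be the kernel of $F'\to\Gal(K/\Q)$. The function $f$ factors through $F'$. By the cocycle relation, $\psi=f|_{F_K}$ is a character and
\begin{equation}\label{eq:equiv}
f(h\sigma)=\psi(h)f(\sigma)\qquad(h\in F_K,\ \sigma\in F').
\end{equation}
If a prime $q$ occurs exactly once in $\mathbf q,\mathbf q'$, then $\partial(g\tau_qg^{-1})$ has the same image in the group ring as $g$. So
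\begin{equation}\label{eq:ram}
\psi(g\tau_qg^{-1})=-1\quad\text{exactly when $g$ maps to }g_0.
\end{equation}
If $q$ occurs twice, $\psi$ is trivial on all conjugates of $\tau_q$. By \eqref{eq:ram}, the $2^k$ conjugates of $\psi$ are distinct.

Condition on the conjugating elements at all primes outside the pools $P_j$ with $j\in L$. This fixes $\pi'$. Since $\ker\pi$ maps onto $\ker\pi'$, the images in $F'$ of the $\sigma_\ell$ for $\ell$ in these pools are independent. Each is a uniform lift of a uniform element of the Frobenius class of $\ell$ in $G'$. There are now two cases.

If $\psi$ is nontrivial on $\ker\pi'\subseteq F_K$, then $f(\sigma_\ell)$ has expectation zero by \eqref{eq:equiv}. We put $b_j=0$.

Otherwise $f$ descends to $G'$, and $\psi$ becomes a quadratic Galois character of $K$. If $\ell$ splits completely in $K$, the expectation of $f(\sigma_\ell)$ is $2^{-k}\sum_{\mathfrak l\mid\ell}\psi(\mathfrak l)$. If it does not, the expectation is zero. Indeed, for $\sigma\notin F_K$, the quantity
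\[f(h\sigma h^{-1})=\psi(h)\,\psi(\sigma h\sigma^{-1})\,f(\sigma)\]
has mean zero over $h\in F_K$. So the mean of $f(\sigma_\ell)$ over $P_j$ has expectation $b_j=b_j(\psi)$.

In this second case, \eqref{eq:ram} shows that a prime $q$ occurring exactly once splits completely in $K$, and that $\psi$ ramifies at exactly one prime above it. Apart from these, $\psi$ can ramify only at infinity and above $2\Delta$, where $\Delta=\prod_ad_ad_a'$. So for fixed $\mathbf d,\mathbf d'$, the character $\psi$ determines $\prod q_iq_i'$ modulo squares, and
\[|\mathrm{disc}\,K|\cdot\mathrm N\mathfrak f_\psi\le(8\Delta)^{2^{k+1}}\prod_{i\in Q}q_iq_i'.\]
With $T=T_{\lfloor r/2\rfloor}$ we have $\Delta\le(2T)^{2k\varepsilon_kt}$. So Lemma \ref{lem:bilinear} applies if $\varepsilon_k$ is small.

By independence, the product in \eqref{eq:boxnorm} has conditional expectation at most $\prod_{j\in L}(b_j^2+z^{-\theta})$. Expand this into $2^{8t}$ terms. A term with at least $4t$ factors $z^{-\theta}$ is negligible. Every other term has at least $4t$ factors $b_j^2$, so its mean over $\mathbf q,\mathbf q'$ is negligible by Lemma \ref{lem:bilinear}.
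\end{proof}

We give each good box a marking as in this lemma.

\begin{lem}\label{lem:signed}
Fix $1\le k\le k_0$ and integers $i\ge0$, $j\ge1$. For every typical type $\mathfrak t$,
\[\EE_{\rm box}\big[2^{is(n)}N_k(\mathfrak t)^j\,\epsilon_k(\mathfrak t)\big]\]
is negligible.
\end{lem}
\begin{proof}
Write $\mathfrak t=(\bar x,\bar w)$, and take a basis $v_1,v_2$ of $M$. Since $\mathfrak t$ is typical, there is a block system on which $(\bar x(\tau_p),\bar w_p)$ equals $(0,0)$ on each $I_a$, equals $(v_1,0)$ on $Q$, and equals $(0,v_2)$ on $L$. For each of the $k+2$ blocks $b$, let $d_b$ be the product of its primes.

View $\Theta$ as a matrix with rows indexed by $p\in\sP$ and columns indexed by generators $\gamma$. For an entry $(p,\gamma)$, let $O$ be the set of blocks that contain $p$ or the prime of $\gamma$. Then $|O|\le2$, and the measure $\partial_\gamma\sigma_p$ is independent of the other blocks. In \eqref{eq:fox}, substitute
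\[\rho_n=\rho_{n'}\prod_{b\notin O}(1-2\chi_{d_b}),\qquad n'=n\Big/\prod_{b\notin O}d_b,\]
and expand. Every term but the full product is independent of some block. The full product is divisible by $2^{k+2-|O|}$.

Expand the extra diagonal term $\frac12(\rho_n(\sigma_p)-1)$ in the same way. There $|O|\le1$, and the full product is divisible by $2^{k+1-|O|}$. We obtain
\begin{equation}\label{eq:split}
\Theta\equiv\sum_b\Theta_b+2^k\Theta_{\rm top}\pmod{2^{k+1}},
\end{equation}
where $\Theta_b$ is an integral matrix independent of block $b$. The matrix $\Theta_{\rm top}$ is supported on entries whose row and column both belong to blocks.

On the blocks, $\bar w$ is supported on $L$ and $\bar x$ is supported on $Q$. Since $\rho_{n'}\equiv1$ mod $2$, it follows that $\ip{\bar w}{\bar\Theta_{\rm top}\bar x}=\Phi$. So for fixed lifts $x,w$ of the type, $\exp(2\pi\sqrt{-1}\ip{w}{\Theta x}/2^{k+1})$ is $(-1)^\Phi$ times a cylindrical function.

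Now $2^{is(n)}N_k(\mathfrak t)^j$ counts tuples made of $i$ elements of $\sR$ and $j$ lifts $(x,w)$ mod $2^k$ satisfying the congruences. There are $e^{O(r)}$ candidate tuples. Fix one, and compute $\epsilon_k$ from representatives of its first lift.

By \eqref{eq:split} and orthogonality of characters, the indicators of $\Theta x\equiv0$ and of $\Theta^*w\equiv0\pmod{2^k}$ are averages of cylindrical functions. So is the indicator of $\kappa\in\sR$, because each term of $B(\kappa,\xi)$ involves at most two primes and there are at least three blocks. Each candidate tuple therefore makes a negligible contribution, by Lemma \ref{lem:cyl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:higher}]
By \eqref{eq:sign}, we have $2Z_{k+1}\le Z_k+\sum_{\mathfrak t}\epsilon_k(\mathfrak t)$, where the sum is over typical types. We must show that this sum has expectation $o(1)$. For even $s\ge0$ and $N\ge1$, put
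\[\beta_X(s,N)=\EE\sum_{\mathfrak t\text{ typical}}\epsilon_k(\mathfrak t)\cdot\mathbf 1\{s(n)=s,\ N_k(\mathfrak t)=N\}.\]
This vanishes for $N>2^{2k(s+4)}$, and $\sum_N|\beta_X(s,N)|\le2^{2s+8}\PP(s(n)=s)$.

Take any subsequence along which $\beta_X$ converges pointwise, with limit $\beta$. By Proposition \ref{prop:first}(1), the sums $\sum\beta_X(s,N)2^{is}N^j$ converge to the corresponding sums for $\beta$, for all $i,j\ge0$. So it suffices to prove that $\beta=0$.

Fix $j\ge1$ and put $a_s=\sum_N\beta(s,N)N^j$. There are $e^{O(r)}$ types, so Lemma \ref{lem:signed} gives
\[\sum_{s\text{ even}}a_s2^{is}=0\qquad\text{for all }i\ge0.\]
Proposition \ref{prop:first}(2) gives $|a_s|\ll2^{-s^2/2+O(s)}$. For an even $s_0\ge0$, consider the entire function
\[\varphi(\zeta)=\prod_{\substack{s'\ge0\text{ even}\\ s'\ne s_0}}(1-2^{-s'}\zeta)=\sum_{i\ge0}\varphi_i\zeta^i.\]
We have $\sum_i|\varphi_i|2^{is}\le\prod_{s'}(1+2^{s-s'})\ll2^{s^2/4+O(s)}$. So we may interchange sums to get
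\[0=\sum_i\varphi_i\sum_sa_s2^{is}=\sum_sa_s\varphi(2^s)=a_{s_0}\varphi(2^{s_0}).\]
Hence $a_{s_0}=0$. This holds for every $j\ge1$, and only finitely many positive $N$ occur for a given $s_0$. By Vandermonde's determinant, $\beta=0$. This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
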